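\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin={2cm,2cm},vmargin={3cm,2.5cm}]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\avg}{\overline{\Delta}}
\DeclareMathOperator{\tra}{trace}
\DeclareMathOperator{\pp}{Per}
\DeclareMathOperator{\capa}{Cap}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

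\title[Optimal spectral deviation bounds on RKHS]{Optimal spectral deviation bounds for concentration operators on reproducing kernel Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of eigenvalues of a concentration operator above a given threshold is close to the measure of the concentration domain. We determine how large the error can be when only the off-diagonal decay of the reproducing kernel is known. First, we give the optimal form of the spectral deviation theorem of Marceca, Romero, Speckbacher and Valentini. Under the same hypotheses we remove the logarithmic factors and, on doubling spaces, lower the power of the threshold. The new exponents are sharp for all values of the parameters.

Second, we drop all geometric hypotheses. For every domain of finite measure and every decay profile, we identify the worst possible size of the plunge region, averaged over thresholds, with a capacity, up to absolute constants. As an application we obtain the sharp exponent for Gabor multipliers, uniformly in the lattice and with no decay assumption on the dual window.
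\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concentration operators}
Consider a metric measure space $(X,\dist,\mu)$ and a reproducing kernel Hilbert space (RKHS) $\hh\subseteq L^2(X)$ with kernel $K$ and orthogonal projection $P$. A set $\Omega\subseteq X$ defines the \emph{concentration operator}
\[
T_\Omega f=P(1_\Omega f),\qquad f\in\hh .
\]
When $K(x,x)=1$, this is a positive contraction of trace $\mu(\Omega)$. If it were a projection, it would have exactly $\mu(\Omega)$ eigenvalues above any threshold $\delta\in(0,1)$. We study the \emph{spectral deviation}
\[
\Delta_\Omega(\delta)=\big|\#\{\lambda\in\sigma(T_\Omega):\lambda>\delta\}-\mu(\Omega)\big|,
\]
where eigenvalues are counted with multiplicity, as a function of both $\Omega$ and
\[
\tau=\max\big\{\tfrac1\delta,\tfrac1{1-\delta}\big\}.
\]

\subsection{Earlier work}
The model case is the range of the short-time Fourier transform, where $T_\Omega$ is the localization operator of Daubechies \cite{Da}. For a fixed threshold and large domains, the order of the plunge region was found in \cite{DFN}, and two-term asymptotics in \cite{Ol}. A comparison of the first two moments of $T_\Omega$ bounds $\Delta_\Omega(\delta)$ by $\tau$ times the perimeter \cite{AGR}. Marceca and Romero \cite{MR} obtained a much better dependence on $\tau$ from Schatten estimates for Hankel operators.

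Our starting point is the extension of \cite{MR} to general RKHS by Marceca, Romero, Speckbacher and Valentini \cite[Theorem 2.2]{MRSV}. Suppose that the $r$-neighborhood of the boundary of $\Omega$ has measure of order at most $\nabla(\Omega)r^\gamma$ for $r\ge1$, and let $N(s)$ be the $s$-th moment of $|K|^2$; precise definitions are in Section~\ref{sec_results}. With $\log^*=\max\{1,\log\}$, they prove
\begin{equation}\label{eq_old1}
\Delta_\Omega(\delta)\lesssim \nabla(\Omega)\,(\tau N(s))^{\frac\gamma s}\Big(\log^*\big((\tau N(s))^{\frac1s}\big)\Big)^{1-\frac\gamma s},\qquad s\ge\gamma,
\end{equation}
and, if $\mu$ is doubling and $s\ge1$,
\begin{equation}\label{eq_old2}
\Delta_\Omega(\delta)\lesssim \max\{\nabla(\Omega),\pp(\Omega)\}\,(\tau N(s))^{\frac{\gamma}{s+\gamma-1}}\Big(\log^*\big((\tau N(s))^{\frac1{s+\gamma-1}}\big)\Big)^{\frac{s-1}{s+\gamma-1}} .
\end{equation}

Finer results are available for particular kernels: see \cite{Ku,CG} for the Gaussian window, and \cite{Ku,KL,AHIM} for Fourier concentration operators. They use analytic structure beyond the size of $K$, and are of a different nature from the estimates considered here.

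\subsection{Optimal bounds}
We show that the logarithms in \eqref{eq_old1} and \eqref{eq_old2} can be removed, and that the power in \eqref{eq_old2} is never the right one when $s,\gamma>1$. For example, if $X=\R^n$ and $\gamma=n$, the exponent
\[
\frac{n}{s+n-1}\qquad\text{improves to}\qquad\max\Big\{\frac1s,\frac n{s+n}\Big\}.
\]
In general the sharp exponent involves the doubling dimension of $X$, which enters through an isoperimetric inequality.

Even with sharp exponents, such estimates see $\Omega$ only through two numbers, and they say nothing about rough domains or slowly decaying kernels. We therefore also ask for the best bound for each individual domain. The answer is a capacity of $\Omega$, and it requires neither doubling nor any regularity of the boundary.

\section{Results}\label{sec_results}

\subsection{Setup}
We work in the framework of \cite{MRSV}. The metric space $X$ is locally compact and $\sigma$-compact, balls are open, and $\mu$ is a Borel measure that is finite on compact sets. The functions in the RKHS $\hh\subseteq L^2(X,\HH)$ take values in a separable Hilbert space $\HH$, and the kernel $K(x,y)$ belongs to the Hilbert--Schmidt class $\mathcal S_2(\HH)$. We write
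\[
\kappa(x,y)=\|K(x,y)\|_{\mathcal S_2}^2 .
\]
Throughout, $\Omega\subseteq X$ is a Borel set of finite measure. Two points are \emph{opposite} if exactly one of them lies in $\Omega$, and $O_x\in\{\Omega,\Omega^c\}$ denotes the set of points opposite to $x$.

\subsection{Assumptions}
We use the three conditions of \cite{MRSV}, recording the dimension in the last one.
\begin{enumerate}[label={\bf[C\arabic*]},ref={\bf[C\arabic*]},leftmargin=4em]
\item\label{C1} $\int_X\kappa(x,y)\,d\mu(y)=1$ for all $x\in X$.
\item\label{C2} For some $\gamma>0$,
\[
\nabla(\Omega):=\sup_{n\in\mathbb N_0,\ E=\Omega,\Omega^c}2^{-\gamma(n-1)}\mu(\{x\in E^c:\dist(x,E)\le2^n\})<\infty .
\]
\item\label{C3} For some $C_0\ge1$ and $D>1$,
\[
0<\mu(B_{tr}(x))\le C_0\,t^D\mu(B_r(x))<\infty,\qquad x\in X,\ r>0,\ t\ge1 .
\]
\end{enumerate}
Condition \ref{C1} is a normalization. Condition \ref{C3} just says that $\mu$ is doubling: if the doubling constant is $C_X$, we may take $C_0=C_X$ and any $D>1$ with $D\ge\log_2C_X$. We set $D'=D/(D-1)$.

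\subsection{Perimeter and off-diagonal decay}
The next two notions also come from \cite{MRSV}. A locally integrable function $u$ and a Borel function $\rho\ge0$ form a \emph{Poincar\'e pair} if, for some $\lambda\ge1$ and all balls,
\[
\fint_{B_r(x)}|u-u_{B_r(x)}|\,d\mu\le r\fint_{B_{\lambda r}(x)}\rho\,d\mu ,
\]
where $u_B=\fint_Bu\,d\mu$. The \emph{Poincar\'e perimeter} $\pp(\Omega)$ is the infimum of $\liminf_j\int\rho_j\,d\mu$ over all sequences of Poincar\'e pairs $(u_j,\rho_j)$ such that $u_j$ is locally Lipschitz and $u_j\to1_\Omega$ in $L^1_{\rm loc}$.

With $A_{0,x}=B_1(x)$ and $A_{n,x}=B_{2^n}(x)\smallsetminus B_{2^{n-1}}(x)$ for $n\ge1$, the \emph{dyadic decay measure} is
\begin{equation}\label{eq_N}
N(s)=\sum_{n\ge0}\sup_{x\in X}\int_{A_{n,x}}(1+\dist(x,y))^s\kappa(x,y)\,d\mu(y).
\end{equation}

\subsection{Main result}

\begin{theorem}\label{th_main}
Assume \ref{C1} and \ref{C2}. Let $\delta\in(0,1)$ and $\tau=\max\{\frac1\delta,\frac1{1-\delta}\}$.
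\begin{enumerate}[label=(\roman*)]
\item For every $s\ge\gamma$,
\begin{equation}\label{eq_main1}
\Delta_\Omega(\delta)\le4\,\nabla(\Omega)\,(\tau N(s))^{\gamma/s}.
\end{equation}
\item Assume also \ref{C3} and $\gamma\ge1$, and let $\gamma_*=\min\{\gamma,D\}$. For every $s\ge1$,
\begin{equation}\label{eq_main2}
\Delta_\Omega(\delta)\le C\max\{\nabla(\Omega),\pp(\Omega)\}\,(\tau N(s))^{p},\qquad
p=\max\Big\{\frac1s,\ \frac{\gamma_*}{s+(\gamma_*-1)D'}\Big\}.
\end{equation}
For $1\le s\le D'$, Condition \ref{C2} is not needed and
\begin{equation}\label{eq_main3}
\Delta_\Omega(\delta)\le C\pp(\Omega)\,(\tau N(s))^{1/s}.
\end{equation}
\end{enumerate}
The constant $C$ depends only on $C_0$ and $D$.
\end{theorem}

Since the constants do not depend on $s$, one may take the infimum over $s$. If $s,\gamma>1$, then $p<\gamma/(s+\gamma-1)$, because $D'>1$. If $\gamma\le1$, then \eqref{eq_main1} already implies \eqref{eq_old2}. The next theorem shows that neither the exponents nor the ranges of $s$ can be improved.

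\begin{theorem}[Sharpness]\label{th_sharp}
Fix $s,\gamma>0$ and $D>1$. In each of the following cases there is a sequence of spaces $X$, scalar-valued RKHS and compact domains that satisfy \ref{C1} and \ref{C2}, with $N(s)$ bounded, and have the stated property.
\begin{enumerate}[label=(\roman*)]
\item If $s\ge\gamma$, then $\Delta_\Omega(\delta)\gtrsim\nabla(\Omega)\,\tau^{\gamma/s}>0$ along a sequence $\delta\to0$. If $s<\gamma$, then $\Delta_\Omega(\frac14)/\nabla(\Omega)\to\infty$.
\item If $\gamma\le1$, the same holds with $\max\{\nabla(\Omega),\pp(\Omega)\}$ in place of $\nabla(\Omega)$.
\item If $\gamma\ge1$ and $s\ge1$, then $\Delta_\Omega(\delta)\gtrsim\max\{\nabla(\Omega),\pp(\Omega)\}\,\tau^{p}>0$ along a sequence $\delta\to0$. If $\gamma\ge1>s$, then $\Delta_\Omega(\frac14)/\max\{\nabla(\Omega),\pp(\Omega)\}\to\infty$.
\end{enumerate}
In (ii) and (iii), Condition \ref{C3} holds with the given $D$ and a fixed $C_0$.
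\end{theorem}

\subsection{Arbitrary domains and arbitrary decay}
A \emph{profile} is a function $w(r)=\nu([r,\infty))$, $r\ge0$, where $\nu$ is a probability measure on $(0,\infty)$. Let $\KK(w)$ be the class of RKHS on $X$, with any separable target $\HH$, that satisfy \ref{C1} and
\begin{equation}\label{eq_tail}
\int_{\dist(x,y)\ge r}\kappa(x,y)\,d\mu(y)\le w(r),\qquad x\in X,\ r\ge0 .
\end{equation}
We also use the enlarged profile $\widetilde w(r)=\min\{1,3w(r/5)\}$.

\begin{definition}
A Borel set $G\subseteq X$ and a Borel function $h\ge0$ are \emph{admissible} if
\begin{equation}\label{eq_adm}
w(\dist(x,y))\le h(x)+h(y)
\end{equation}
for $\mu\otimes\mu$-almost every opposite pair $(x,y)$ with $x\notin G$. For $\tau\ge2$, the \emph{capacity} of $\Omega$ is
\[
\capa_w(\Omega,\tau)=\inf\Big\{\mu(G)+\tau\int_Xh\,d\mu:\ (G,h)\text{ admissible}\Big\}.
\]
\end{definition}

Condition \eqref{eq_adm} is modelled on the gradients of Haj\l asz \cite{Ha}. We compare the capacity with the size of the plunge region averaged over thresholds,
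\begin{equation}\label{eq_avg}
\avg_\Omega(\tau)=\tau\int_0^{1/\tau}\#\{\lambda\in\sigma(T_\Omega):t<\lambda\le1-t\}\,dt,\qquad\tau\ge2 .
\end{equation}

\begin{theorem}\label{th_cap}
Let $w$ be a profile and $\Omega$ a Borel set of finite measure.
\begin{enumerate}[label=(\roman*)]
\item Every $\hh\in\KK(w)$ satisfies $\Delta_\Omega(\delta)\le\avg_\Omega(\tau)\le4\capa_w(\Omega,\tau)$ for all $\delta\in(0,1)$.
\item If $\KK(w)\ne\emptyset$, then for each $\tau\ge2$ some $\hh\in\KK(\widetilde w)$ satisfies $\avg_\Omega(\tau)\ge\frac16\capa_w(\Omega,\tau)$.
\end{enumerate}
\end{theorem}

On doubling spaces there is an explicit formula, and one space is extremal for all domains and thresholds at once. Define
\[
o(B)=\frac{\min\{\mu(B\cap\Omega),\mu(B\smallsetminus\Omega)\}}{\mu(B)},\qquad F(x)=\int_0^\infty o(B_{2r}(x))\,d\nu(r).
\]

\begin{theorem}\label{th_doub}
Assume \ref{C3} and $\KK(w)\neq\emptyset$. There is a space $\hh\in\KK(\widetilde w)$ such that, for all $\Omega$ and all $\tau\ge2$,
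\[
\capa_w(\Omega,\tau)\lesssim\int_X\min\{1,\tau F\}\,d\mu\lesssim\avg_\Omega(\tau)\le4\capa_{\widetilde w}(\Omega,\tau).
\]
The implied constants depend only on $C_0$ and $D$.
\end{theorem}

For polynomial decay, passing from $w$ to $\widetilde w$ costs only a constant factor.

\begin{corollary}\label{cor_pow}
Let $s>0$ and $w_A(r)=\min\{1,A(1+r)^{-s}\}$ for $A\ge1$. Suppose that $\KK(w_{A_0})\ne\emptyset$ and $A\ge3\cdot5^sA_0$. Then, for all $\Omega$ and $\tau\ge2$,
\[
\sup_{\hh\in\KK(w_A)}\avg_\Omega(\tau)\simeq\capa_{w_A}(\Omega,\tau).
\]
Moreover, if $\psi>0$ and $\tau^{-q}\psi(\tau)$ is nonincreasing for some $q<1$, then
\[
\sup_{\hh\in\KK(w_A)}\ \sup_{0<\delta<1}\frac{\Delta_\Omega(\delta)}{\psi(\tau)}\simeq\sup_{\tau\ge2}\frac{\capa_{w_A}(\Omega,\tau)}{\psi(\tau)} .
\]
The implied constants depend only on $s$ and, in the second formula, on $q$.
\end{corollary}

\begin{remark}
The extremal spaces in Theorems~\ref{th_cap} and~\ref{th_doub} are vector-valued. The lower bounds become false if $\avg_\Omega$ is replaced by the deviation at a single threshold. Indeed, if $0<\mu(\Omega)<\delta\le\frac12$, then $\Delta_\Omega(\delta)=\Delta_\Omega(1-\delta)=\mu(\Omega)$ for every $\hh$, whereas $4\capa_w(\Omega,\tau)\ge\avg_\Omega(\tau)=\tau\mu(\Omega)$ for $\hh\in\KK(w)$.
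\end{remark}

\subsection{Application to Gabor multipliers}
Let $\pi(x,\xi)g(t)=e^{2\pi i\xi t}g(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and
\[
\|g\|_{M^2_s}^2=\int_{\R^{2d}}(1+|z|)^{2s}|V_\varphi g(z)|^2\,dz .
\]
If $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame of $L^2(\R^d)$ with frame operator $S$, the associated \emph{Gabor multiplier} is
\[
M_{g,\Lambda,\Omega}f=\sum_{\lambda\in\Lambda\cap\Omega}\langle f,\pi(\lambda)g\rangle\,S^{-1}\pi(\lambda)g .
\]
We measure the boundary of $\Omega\subset\R^{2d}$ by $\mm(\Omega)=|\partial\Omega+B_1(0)|$.

\begin{theorem}\label{th_gabor}
Let $s\ge\frac12$, let $g\in M^2_s$ with $\|g\|_2=1$, and let $\Lambda=A\Z^{2d}$ be a lattice with $\|A\|\le1$. Suppose that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame with bounds $a\le b$. Then, for every bounded Borel set $\Omega\subset\R^{2d}$ and $\delta\in(0,1)$,
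\[
\big|\#\{\lambda\in\sigma(M_{g,\Lambda,\Omega}):\lambda>\delta\}-|\Omega|\big|\le C_{d,s}\,\frac ba\,\mm(\Omega)\,\big(\tau\|g\|_{M_s^2}^2\big)^{\max\{\frac1{2s},\frac d{s+d}\}} .
\]
The same holds, without the factor $b/a$, for the localization operator $V_g^*1_\Omega V_g$. In neither case can the exponent be lowered.
\end{theorem}

The corresponding estimate in \cite[Theorem 8.3(i)]{MRSV} has the exponent $2d/(2s+2d-1)$ and a logarithm. It requires $g$ to lie in the smaller space $M^1_s$ and $\partial\Omega$ to be lower Ahlfors regular, and it depends on the condition number of $A$. Under those hypotheses the quantities above are under control: $\mm(\Omega)$ is bounded by \cite[Proposition 4.5]{MRSV}, and $b/a\to1$ as $\|A\|\to0$ by Janssen's representation of $S$.

\subsection{Organization}
Section~\ref{sec_prel} reduces the upper bounds to an estimate for the kernel $\kappa$. Section~\ref{sec_per} contains the isoperimetric inequality. Theorems~\ref{th_main} and~\ref{th_sharp} are proved in Section~\ref{sec_dev}, the results on capacity in Section~\ref{sec_cap}, and Theorem~\ref{th_gabor} in Section~\ref{sec_tf}.

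\section{Preliminaries}\label{sec_prel}

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ depends only on $C_0$ and $D$. The uncentered Hardy--Littlewood maximal operator is denoted by $\MM$. Under \ref{C3} we use its weak type $(1,1)$, the Lebesgue differentiation theorem and the $5r$-covering lemma \cite[Chapters 1 and 2]{He}. We set
\[
\dist_\Omega(x)=\dist(x,O_x),\qquad V(r)=\mu(\{\dist_\Omega\le r\}).
\]
Condition \ref{C2} gives
\begin{equation}\label{eq_V}
V(2^n)\le2\nabla(\Omega)\,2^{\gamma(n-1)}\quad(n\ge0),\qquad V(r)\le2\nabla(\Omega)\,r^\gamma\quad(r\ge1).
\end{equation}

\subsection{Vector-valued reproducing kernel Hilbert spaces}
Let $E_x:\hh\to\HH$ be evaluation at $x$, so that $K(x,y)=E_xE_y^*$. Put $\Pi_x=E_x^*E_x$. Since $\langle\Pi_xf,f\rangle=\|f(x)\|^2$, we have, in the weak sense,
\[
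T_E=\int_E\Pi_x\,d\mu(x),\qquad\int_X\Pi_x\,d\mu(x)=I .
\]
Moreover $\tra(\Pi_x\Pi_y)=\kappa(x,y)$. Integrating in $y$ shows that \ref{C1} is equivalent to $\tra\Pi_x=1$ for all $x$. Under this condition $\tra T_\Omega=\mu(\Omega)$ and $\|f(x)\|\le\|f\|$.

\subsection{From eigenvalues to the kernel}
For $\tau\ge2$ consider the concave function
\[
\phi_\tau(t)=\min\{1,\tau t,\tau(1-t)\},\qquad0\le t\le1 .
\]
By \eqref{eq_avg}, $\avg_\Omega(\tau)=\tra\phi_\tau(T_\Omega)$. If $\tau=\max\{\frac1\delta,\frac1{1-\delta}\}$, then $|1_{(\delta,1]}(t)-t|\le\phi_\tau(t)$. Hence every trace class operator $0\preceq T\preceq I$ satisfies
\begin{equation}\label{eq_count}
\big|\#\{\lambda\in\sigma(T):\lambda>\delta\}-\tra T\big|\le\tra\phi_\tau(T).
\end{equation}

By a \emph{stochastic kernel} we mean any symmetric Borel function $\kappa\ge0$ on $X\times X$ that satisfies \ref{C1}, whether or not it comes from an RKHS. For such a kernel we define $N(s)$ by \eqref{eq_N}, and
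\[
\LL_\kappa(\Omega,\tau)=\int_X\min\Big\{1,\tau\int_{O_x}\kappa(x,y)\,d\mu(y)\Big\}\,d\mu(x).
\]
The next lemma is an inequality of Berezin--Lieb type \cite{Be,Li}. Its analogue for the functions $(t-t^2)^{p/2}$ is the first step of \cite[Proposition 6.1]{MRSV}.

\begin{lemma}\label{lem_leak}
Under \ref{C1}, $\Delta_\Omega(\delta)\le\avg_\Omega(\tau)\le\LL_\kappa(\Omega,\tau)$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq_count}. The positive operator $Q=\phi_\tau(T_\Omega)$ is dominated by each of $I$, $\tau T_\Omega$ and $\tau T_{\Omega^c}$. Therefore
\[
\tra(Q\Pi_x)\le\min\{1,\tau\tra(T_{O_x}\Pi_x)\}=\min\Big\{1,\tau\int_{O_x}\kappa(x,y)\,d\mu(y)\Big\}.
\]
The integral of the left-hand side is $\tra Q$.
\end{proof}

\section{Boundary and perimeter}\label{sec_per}
In this section we assume \ref{C3}.

\subsection{Opposite points}
For a ball $B$, let $B^-$ be whichever of $B\cap\Omega$ and $B\smallsetminus\Omega$ has smaller measure, and the first one in case of a tie. For a Borel set $Z\subseteq X$ and $r>0$, define
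\[
h_{r,Z}(y)=\int_Z\frac{1_{B_{2r}(z)^-}(y)}{\mu(B_{2r}(z))}\,d\mu(z).
\]

\begin{lemma}\label{lem_min}
We have $\int_Xh_{r,Z}\,d\mu=\int_Zo(B_{2r}(z))\,d\mu(z)$. If $x,y$ are opposite and $\dist(x,y)\le r$, then
\[
h_{r,Z}(x)+h_{r,Z}(y)\gtrsim\frac{\mu(Z\cap B_r(x))}{\mu(B_r(x))}.
\]
\end{lemma}

\begin{proof}
The identity follows from Fubini's theorem. If $z\in B_r(x)$, then $x,y\in B_{2r}(z)\subseteq B_{3r}(x)$, and one of the two points lies in $B_{2r}(z)^-$.
\end{proof}

\subsection{A pointwise isoperimetric inequality}
Let
\[
\theta(x,r)=\frac{\mu(O_x\cap B_r(x))}{\mu(B_r(x))}.
\]
The following is a form of the principle that, on doubling spaces, Poincar\'e inequalities improve to Sobolev inequalities \cite{HK}. We give a proof because the dilation factors $\lambda$ in the definition of $\pp(\Omega)$ need not stay bounded.

\begin{proposition}\label{prop_iso}
If $\pp(\Omega)<\infty$, there is a Borel function $\zeta:X\to[0,\infty]$ such that
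\begin{alignat}{2}
\mu(\{\zeta>\alpha\})&\lesssim\pp(\Omega)/\alpha,&\qquad&\alpha>0,\label{eq_weak}\\
\theta(x,r)^{1/D'}&\le r\,\zeta(x),&&x\in X,\ r>0.\label{eq_iso}
\end{alignat}
In addition,
\begin{equation}\label{eq_osc}
\int_Xo(B_r(x))\,d\mu(x)\lesssim r\pp(\Omega),\qquad r>0 .
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1}. By a diagonal argument, choose Poincar\'e pairs $(u_j,\rho_j)$, with dilation factors $\lambda_j$, such that $u_j\to1_\Omega$ almost everywhere and $\int\rho_j\,d\mu\to\pp(\Omega)$. For $B=B_r(x)$, Fatou's lemma gives
\begin{equation}\label{eq_fatou}
o(B)\le\fint_B\fint_B|1_\Omega(y)-1_\Omega(z)|\,d\mu(y)d\mu(z)\le2r\liminf_j\fint_{B_{\lambda_jr}(x)}\rho_j\,d\mu .
\end{equation}
By doubling, $\int_X\fint_{B_t(x)}\rho_j\,d\mu\,d\mu(x)\lesssim\int\rho_j\,d\mu$ uniformly in $t$. Integrating \eqref{eq_fatou} thus proves \eqref{eq_osc}.

Let $\zeta_0=\liminf_j\MM\rho_j$, redefined as $\infty$ on the null set of points $x$ where $\theta(x,r)$ does not tend to $0$ with $r$. The maximal theorem and Fatou's lemma give \eqref{eq_weak} for $\zeta_0$. We also have the local version
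\begin{equation}\label{eq_loc}
\mu(\{y\in B_r(x):\zeta_0(y)>\alpha\})\lesssim\alpha^{-1}\zeta_0(x)\,\mu(B_r(x)).
\end{equation}
Indeed, treating balls of radius at most $r$ and larger than $r$ separately, we get
\[
\MM\rho_j(y)\le\max\{\MM(\rho_j1_{B_{3r}(x)})(y),\ C\MM\rho_j(x)\},\qquad y\in B_r(x).
\]
So \eqref{eq_loc} holds with $\MM\rho_j$ in place of $\zeta_0$: it is trivial if $\alpha<C\MM\rho_j(x)$, and follows from the maximal theorem otherwise. Now apply Fatou's lemma.

\smallskip
\noindent{\bf Step 2}. We claim that
\begin{equation}\label{eq_lin}
\theta(x,r)\lesssim r\,\zeta_0(x).
\end{equation}
We may assume $\zeta_0(x)<\infty$. If $\theta(x,r)<\frac12$, then $\theta(x,r)=o(B_r(x))$ and \eqref{eq_fatou} applies. Otherwise, let $t$ be the smallest of the radii $2^{-k}r$, $k\ge0$, with $\theta(x,t)\ge\frac12$. Since $\theta(x,t/2)<\frac12$, doubling gives $o(B_t(x))\gtrsim1$. By \eqref{eq_fatou}, $r\zeta_0(x)\ge t\zeta_0(x)\gtrsim1$.

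\smallskip
\noindent{\bf Step 3}. Next we show that, if $\zeta_0(x)<\infty$,
\begin{equation}\label{eq_boot}
\theta(x,r)\lesssim t\,\zeta_0(x),\qquad\text{where }t=3r\,\big(2C_0\,\theta(x,2r)\big)^{1/D}.
\end{equation}
This is clear if $t=0$, and follows from \eqref{eq_lin} if $t>r$. Suppose that $0<t\le r$ and let $y\in O_x\cap B_r(x)$. Then $B_t(y)\subseteq B_{2r}(x)\subseteq B_{3r}(y)$, so
\[
\mu(B_t(y))\ge C_0^{-1}\Big(\frac t{3r}\Big)^D\mu(B_{2r}(x))=2\mu(O_x\cap B_{2r}(x))\ge2\mu(O_x\cap B_t(y)).
\]
Thus $\theta(y,t)\ge\frac12$, and $\zeta_0(y)\gtrsim1/t$ by \eqref{eq_lin}. Now \eqref{eq_loc} with $\alpha\simeq1/t$ gives \eqref{eq_boot}.

Finally, fix $r_0>0$ and let $\Theta=\sup_{r\ge r_0}r^{-D'}\theta(x,r)$, which is finite. Since $D'-1=D'/D$, estimate \eqref{eq_boot} yields $\Theta\lesssim\Theta^{1/D}\zeta_0(x)$. Hence $\Theta^{1/D'}\lesssim\zeta_0(x)$, and \eqref{eq_iso} holds with $\zeta=C\zeta_0$.
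\end{proof}

If $x,y$ are opposite and $\dist(x,y)<r$, then $\theta(x,2r)+\theta(y,2r)\ge\mu(B_r(x))/\mu(B_{3r}(x))$. By \eqref{eq_iso}, there is $c_0=c_0(C_0,D)>0$ such that
\begin{equation}\label{eq_pair}
\max\{\zeta(x),\zeta(y)\}\ge c_0/r\qquad\text{whenever $x,y$ are opposite and }\dist(x,y)<r .
\end{equation}

\subsection{The inflation rate}
The next lemma allows us to replace $\gamma$ by $\min\{\gamma,D\}$. For quasiconvex spaces, compare \cite[Proposition 4.5]{MRSV}.

\begin{lemma}\label{lem_strip}
For $r\ge1$, $V(r)\lesssim r^D\,(V(1)+\pp(\Omega))$.
\end{lemma}

\begin{proof}
Assume $\pp(\Omega)<\infty$. Let $\dist_\Omega(x)\le r$ and pick $y\in O_x\cap B_{2r}(x)$. The ball $B=B_{1/2}(y)$ lies in $B_{3r}(x)$, and $\mu(B)\gtrsim r^{-D}\mu(B_{3r}(x))$. If $B\subseteq O_x$, then $\theta(x,3r)\gtrsim r^{-D}$, so $\zeta(x)\gtrsim r^{-D}$ by \eqref{eq_iso}. Otherwise $B$ meets both $\Omega$ and $\Omega^c$. Then $B\subseteq\{\dist_\Omega\le1\}$ and $\MM1_{\{\dist_\Omega\le1\}}(x)\gtrsim r^{-D}$. We conclude by \eqref{eq_weak} and the maximal theorem.
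\end{proof}

\section{Spectral deviation for concentration operators}\label{sec_dev}

\subsection{Proof of the main result}
By Lemma~\ref{lem_leak}, Theorem~\ref{th_main} is a consequence of the following statement.

\begin{proposition}\label{prop_main}
Let $\kappa$ be a stochastic kernel and $\tau\ge2$. Under the respective hypotheses of Theorem~\ref{th_main}, $\LL_\kappa(\Omega,\tau)$ is bounded by the right-hand sides of \eqref{eq_main1}, \eqref{eq_main2} and \eqref{eq_main3}.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Let $R=(\tau N(s))^{1/s}>1$. Then
\begin{equation}\label{eq_R}
\tau\int_{\dist(x,y)\ge r}\kappa(x,y)\,d\mu(y)\le\Big(\frac R{1+r}\Big)^s,\qquad x\in X,\ r\ge0 .
\end{equation}
For every Borel set $G$ we have $\LL_\kappa(\Omega,\tau)\le\mu(G)+I_{\rm near}+I_{\rm far}$, where
\[
I_{\rm near}=\tau\int_{G^c}\int_{O_x\cap B_R(x)}\kappa(x,y)\,d\mu(y)d\mu(x),\qquad
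I_{\rm far}=\tau\int_X\int_{O_x\smallsetminus B_R(x)}\kappa(x,y)\,d\mu(y)d\mu(x).
\]
Put $a_n=\sup_x\int_{A_{n,x}\smallsetminus B_R(x)}\kappa(x,y)\,d\mu(y)$, and note that $a_0=0$. For $n\ge1$ the integration is over $\dist(x,y)\ge\max\{2^{n-1},R\}$. Hence
\begin{equation}\label{eq_an}
\tau\sum_{n\ge1}2^{\beta(n-1)}a_n\le\tau R^{\beta-s}N(s)=R^\beta,\qquad0\le\beta\le s .
\end{equation}

\noindent{\bf Step 1} \emph{(Proof of \eqref{eq_main1})}. Take $G=\{\dist_\Omega\le R\}$. Then $I_{\rm near}=0$, and $\mu(G)\le2\nabla(\Omega)R^\gamma$ by \eqref{eq_V}. If $A_{n,x}$ meets $O_x$, then $\dist_\Omega(x)\le2^n$. So \eqref{eq_V} and \eqref{eq_an} give
\[
I_{\rm far}\le\tau\sum_{n\ge1}V(2^n)\,a_n\le2\nabla(\Omega)R^\gamma .
\]
This proves \eqref{eq_main1}. From now on we assume \ref{C3} and $s\ge1$.

\smallskip
\noindent{\bf Step 2} \emph{(Distant pairs)}. Let $h_n=h_{2^n,X}$. By Lemma~\ref{lem_min} and \eqref{eq_osc}, we have $h_n(x)+h_n(y)\gtrsim1$ for $y\in O_x\cap A_{n,x}$, and $\int h_n\,d\mu\lesssim2^n\pp(\Omega)$. The symmetry of $\kappa$ and \eqref{eq_an} with $\beta=1$ give
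\[
I_{\rm far}\lesssim\tau\sum_{n\ge1}a_n\int_Xh_n\,d\mu\lesssim\pp(\Omega)\,R .
\]
This step is a variant of the non-local perimeter estimate \cite[Lemma 4.7]{MRSV}.

\smallskip
\noindent{\bf Step 3} \emph{(Nearby pairs)}. Take $G=G_1\cup G_2$, where
\[
G_1=\Big\{\zeta\ge\frac{c_0}{2R}\Big\},\qquad G_2=\Big\{x:\ \theta(x,4r)>\Big(\frac{1+r}R\Big)^s\text{ for some }r>0\Big\}.
\]
The set $G_2$ is Borel because $\theta$ is left-continuous in $r$. We show that $I_{\rm near}\lesssim\mu(G)$ by a Whitney covering, as in the classical estimate for the Marcinkiewicz integral \cite[Chapter I]{St}. We treat the contribution of $x\in Z:=\Omega^c\smallsetminus G$; that of $x\in\Omega\smallsetminus G$ is handled in the same way.

Let $t(y)=\dist(y,Z)$. By \eqref{eq_pair}, a point $y\in\Omega$ with $t(y)<2R$ belongs to $G_1$. If $t(y)=0$, then even $\zeta(y)=\infty$, so such points of $\Omega$ form a null set. By symmetry and \eqref{eq_R}, the contribution of $Z$ is at most
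\[
\int_Y\Big(\frac R{1+t(y)}\Big)^sd\mu(y),\qquad Y=\{y\in\Omega:0<t(y)<R\}.
\]
The $5r$-covering lemma gives countably many points $y_i\in Y$ such that, with $t_i=t(y_i)$, the balls $B_i=B_{t_i/10}(y_i)$ are disjoint and the balls $B_{t_i/2}(y_i)$ cover $Y$. Each $B_i$ lies in $G$: it does not meet $Z$, and its points in $\Omega$ satisfy $t<2R$.

Choose $x_i\in Z$ with $\dist(x_i,y_i)<3t_i/2$. Then $B_{t_i/2}(y_i)\subseteq B_{2t_i}(x_i)\subseteq B_{4t_i}(y_i)$, and $t\ge t_i/2$ on $B_{t_i/2}(y_i)$. Since $x_i\notin G_2$,
\[
\int_{Y\cap B_{t_i/2}(y_i)}\Big(\frac R{1+t(y)}\Big)^sd\mu(y)\le\Big(\frac R{1+t_i/2}\Big)^s\theta(x_i,2t_i)\,\mu(B_{2t_i}(x_i))\le\mu(B_{4t_i}(y_i))\lesssim\mu(B_i).
\]
Summing over $i$ proves the claim.

\smallskip
\noindent{\bf Step 4} \emph{(The exceptional set)}. By \eqref{eq_weak}, $\mu(G_1)\lesssim\pp(\Omega)R$. Let $x\in G_2$, with corresponding radius $r$. Then $1+r<R$ and $\dist_\Omega(x)<4r$, while \eqref{eq_iso} gives
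\begin{equation}\label{eq_G2}
4R\,\zeta(x)>\Big(\frac{1+r}R\Big)^{s/D'-1}.
\end{equation}
If $s\le D'$, the right-hand side is at least $1$, so $\mu(G_2)\lesssim\pp(\Omega)R$. This proves \eqref{eq_main3}, and \eqref{eq_main2} for $s\le D'$.

If $s>D'$, define $\varrho\ge1$ by $\varrho^{\,s+(\gamma_*-1)D'}=R^s$. Either $r\le\varrho$, and then $\dist_\Omega(x)\le4\varrho$, or else $4R\zeta(x)>(\varrho/R)^{s/D'-1}$ by \eqref{eq_G2}. Therefore
\[
\mu(G_2)\lesssim V(4\varrho)+\pp(\Omega)\,R^{s/D'}\varrho^{1-s/D'}=V(4\varrho)+\pp(\Omega)\,\varrho^{\gamma_*}.
\]
We have $V(4\varrho)\lesssim\max\{\nabla(\Omega),\pp(\Omega)\}\varrho^{\gamma_*}$, by \eqref{eq_V} if $\gamma\le D$ and by Lemma~\ref{lem_strip} if $\gamma>D$. Since $\max\{R,\varrho^{\gamma_*}\}=(\tau N(s))^p$, we obtain \eqref{eq_main2}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{th_sharp}]
Here the implied constants depend only on $s,\gamma,D$. The examples are indexed by $R\to\infty$, and we put $\varepsilon=R^{-s}$.

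\smallskip
\noindent{\bf Step 1} \emph{(The measure)}. For $a>0$, $1\le\varrho\le R$ and $L>0$, let
\[
X=[-R,R],\qquad d\mu=L\,v(|x|)\,dx,\qquad v(t)=(1+t/\varrho)^{a-1}.
\]
Distinguishing the cases $r\le|x|/2$ and $r>|x|/2$, one finds $\mu(B_r(x))\simeq L\,r\,v(|x|+r)$ for $r\le2R$. So the inequality in \ref{C3} holds with exponent $\max\{a,1\}$, and with a constant that depends only on $a$.

Partition $X$ into an even number $n\ge1/\varepsilon$ of intervals $Q_1,\dots,Q_n$ of equal measure, with $n$ so large that each has length less than $\frac12$. The partition does not depend on $L$.

\smallskip
\noindent{\bf Step 2} \emph{(The RKHS)}. Suppose that $p_1,\dots,p_m\ge0$ are constant on each $Q_l$, that $\sum_kp_k=1$, and that $\int p_k\,d\mu=1$. Let
\[
f_k(x)=\sqrt{p_k(x)}\,\exp\big(2\pi ikn\,\mu([-R,x])/\mu(X)\big).
\]
These functions have norm one and are orthogonal on each $Q_l$. Their span $\hh$ has kernel $K(x,y)=\sum_kf_k(x)\overline{f_k(y)}$, and
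\begin{equation}\label{eq_cell}
\int_{Q_l}\kappa(x,y)\,d\mu(y)=\sum_kp_k(x)\int_{Q_l}p_k\,d\mu .
\end{equation}
Thus \ref{C1} holds. If $\Omega$ is the closure of a union of intervals $Q_l$, the eigenvalues of $T_\Omega$ are the numbers $\int_\Omega p_k\,d\mu$. We make two choices.
\begin{enumerate}[label=(\Roman*)]
\item Choose $L$ so that $\mu(X)=n$, and let $p_k=(1-\varepsilon)1_{Q_k}+\varepsilon/n$ for $k\le n$. All $n$ eigenvalues exceed $\delta=\varepsilon\mu(\Omega)/(2n)$. Hence
\[
\Delta_\Omega(\delta)=\mu(X)-\mu(\Omega),\qquad\tau=2R^s\mu(X)/\mu(\Omega).
\]
\item Let $J=\lceil\varepsilon n\rceil$ and choose $L$ so that $\mu(X)=n+J$. Let $p_k=\frac n{n+J}1_{Q_k}$ for $k\le n$, and $p_k=\frac1{n+J}$ for $J$ further indices. For $\Omega=[0,R]$, the eigenvalues $1$ and $\frac12$ have multiplicities $n/2$ and $J$, and the others vanish. Hence $\Delta_\Omega(\frac14)=J/2\simeq R^{-s}\mu(X)$.
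\end{enumerate}
In both cases \eqref{eq_cell} is at least $1-2\varepsilon$ when $x\in Q_l$. So $\kappa(x,\cdot)$ has mass at most $2\varepsilon$ outside $B_1(x)$, and
\[
N(s)\le2^s+2\varepsilon\sum_{j\ge1:\ 2^{j-1}\le2R}(1+2^j)^s\lesssim1 .
\]

\smallskip
\noindent{\bf Step 3} \emph{(The perimeter)}. Let $\Omega$ be an interval, and suppose that $v(|x|)\lesssim1$ on $\Omega$ and $v(|x|)\simeq1$ at its boundary points in $X$. We claim that $\pp(\Omega)\lesssim L$. Let $u_j=\min\{1,j\,\dist(\cdot,\Omega^c)\}$. For a ball $B$ of radius $r$, the function $u_j-\inf_Bu_j$ vanishes on $B\smallsetminus\Omega$ and is at most $\int_B|u_j'|\,dx$ on $B$. So, for large $j$,
\[
\int_B|u_j-(u_j)_B|\,d\mu\le2\mu(B\cap\Omega)\int_B|u_j'|\,dx\lesssim r\int_B|u_j'|\,d\mu .
\]
Thus $(u_j,C|u_j'|)$ is a Poincar\'e pair, and $\int|u_j'|\,d\mu\lesssim L$.

\smallskip
\noindent{\bf Step 4} \emph{(Large domains)}. Let $a\le\gamma$, $\varrho=1$ and $\Omega=[0,R]$. Then $V(r)\lesssim Lr^a$ for $r\ge1$, so $\nabla(\Omega)\simeq L$. If $a\le1$, Step 3 also gives $\pp(\Omega)\lesssim L$. As $\mu(X)=2\mu(\Omega)\simeq LR^a$, the choices (I) and (II) yield, respectively,
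\[
\Delta_\Omega(\delta)\simeq L\,\tau^{a/s}\qquad\text{and}\qquad\Delta_\Omega(\tfrac14)\simeq LR^{a-s}.
\]
Taking $a=\gamma$ proves (i) and (ii). Taking $a=1$ proves (iii) when $s<1$ or $p=1/s$.

\smallskip
\noindent{\bf Step 5} \emph{(Small domains)}. In the remaining case $\gamma_*>1$. Let $a=D$ and $\varrho=R^{(D-\gamma_*)/(D-1)}$. Let $\Omega=[-\varrho',\varrho']$, where $\varrho'\in[\varrho/2,\varrho]$ is an endpoint of the partition. Then $\mu(\Omega)\simeq L\varrho$ and $\mu(X)\simeq LR^{\gamma_*}$, so $\mu(\Omega)/\mu(X)\to0$. For $1\le r\le R$,
\[
V(r)\lesssim Lr\,(1+r/\varrho)^{D-1}\lesssim L\big(r+r^DR^{\gamma_*-D}\big)\lesssim Lr^{\gamma_*},
\]
and for $r>R$ the same bound follows from $V(r)\le\mu(X)$. Together with Step 3, this gives $\max\{\nabla(\Omega),\pp(\Omega)\}\simeq L$. Choice (I) yields
\[
\Delta_\Omega(\delta)\simeq LR^{\gamma_*},\qquad\tau\simeq R^{s+\gamma_*}/\varrho=R^{\,s+(\gamma_*-1)D'},
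\]
which completes the proof of (iii).
\end{proof}

\section{Capacity and extremal spaces}\label{sec_cap}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{th_cap}(i)]
For $t\ge0$, the set $\{r:w(r)\le t\}$ is empty or a half-line. By \eqref{eq_tail} and monotone convergence,
\[
\int_{\{y:\,w(\dist(x,y))\le t\}}\kappa(x,y)\,d\mu(y)\le t .
\]
Let $(G,h)$ be admissible. For almost every opposite pair with $x\notin G$, either $w(\dist(x,y))\le2h(x)$ or $w(\dist(x,y))\le2h(y)$. By the symmetry of $\kappa$,
\[
\int_{G^c}\int_{O_x}\kappa(x,y)\,d\mu(y)d\mu(x)\le2\int_X\int_{\{y:\,w(\dist(x,y))\le2h(x)\}}\kappa(x,y)\,d\mu(y)d\mu(x)\le4\int_Xh\,d\mu .
\]
So $\LL_\kappa(\Omega,\tau)\le\mu(G)+4\tau\int h\,d\mu$, and Lemma~\ref{lem_leak} applies.
\end{proof}

\subsection{Spreading an RKHS}
The lower bounds rest on the following construction. For the short-time Fourier transform and a convolution kernel $k$, it amounts to Werner's function-operator convolution \cite{We}, and produces the mixed-state localization operators studied in \cite{LS}.

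\begin{lemma}\label{lem_spread}
Suppose that $\KK(w)\ne\emptyset$. Let $k:X\times X\to[0,\infty]$ be symmetric and Borel, with
\[
\int_{\dist(x,y)\ge2r}k(x,y)\,d\mu(y)\le w(r),\qquad x\in X,\ r\ge0 .
\]
Define probability measures $\omega_x=b(x)\delta_x+k(x,\cdot)\mu$, where $b(x)=1-\int k(x,y)\,d\mu(y)$. Then there is $\hh'\in\KK(\widetilde w)$ such that, for all $\Omega$ and all $\tau\ge2$,
\[
\avg_\Omega(\tau)\ge\int_X\phi_\tau(\omega_x(\Omega))\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Take $\hh\in\KK(w)$. For $f\in\hh$, define a function with values in $\HH\oplus L^2(X,\HH)$ by
\[
Jf(x)=\big(\sqrt{b(x)}\,f(x),\ \sqrt{k(x,\cdot)}\,f(\cdot)\big).
\]
Then $\|Jf(x)\|^2=\int\|f(z)\|^2\,d\omega_x(z)\le\|f\|^2$. The measure $d\omega_x(z)\,d\mu(x)$ is symmetric, so $J$ is an isometry. Hence $\hh'=J\hh$ is an RKHS. Identifying it with $\hh$ through $J$, we have $\Pi_x'=\int\Pi_z\,d\omega_x(z)$. This operator has trace one, so \ref{C1} holds. Moreover,
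\[
\kappa'(x,y)=\tra(\Pi'_x\Pi'_y)=\iint\kappa(z,z')\,d\omega_x(z)\,d\omega_y(z').
\]
By symmetry again, $\kappa'(x,\cdot)\mu$ is the law of the endpoint of a three-step Markov chain started at $x$, with successive transitions $\omega$, $\kappa\mu$ and $\omega$. To travel a distance at least $5r$, either the first or the third step must have length at least $2r$, or the second must have length at least $r$. Each of these three events has probability at most $w(r)$. Thus $\hh'\in\KK(\widetilde w)$.

The concentration operator of $\hh'$ is
\[
\int_\Omega\Pi'_x\,d\mu(x)=\int_X\omega_z(\Omega)\,\Pi_z\,d\mu(z).
\]
Let $\{f_j\}$ be an orthonormal basis of $\hh$ of eigenvectors of this operator. The eigenvalues are $\lambda_j=\int\omega_z(\Omega)\|f_j(z)\|^2\,d\mu(z)$. As in \cite{Be,Li}, Jensen's inequality gives
\[
\phi_\tau(\lambda_j)\ge\int_X\phi_\tau(\omega_z(\Omega))\,\|f_j(z)\|^2\,d\mu(z).
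\]
We sum over $j$ and use $\sum_j\|f_j(z)\|^2=\tra\Pi_z=1$.
\end{proof}

\subsection{The lower bound}
We obtain $k$ by a continuous version of the fact that the endpoints of a maximal matching in a graph form a vertex cover.

\begin{proof}[Proof of Theorem~\ref{th_cap}(ii)]
\noindent{\bf Step 1} \emph{(A maximal kernel)}. Let $\mathcal Q$ be the set of Borel functions $q:X\times X\to[0,\infty]$ that vanish outside the set of opposite pairs and satisfy, for all $x\in X$ and $r\ge0$,
\begin{equation}\label{eq_Q}
\int_Xq(x,y)\,d\mu(y)\le\frac1\tau,\qquad\int_{\dist(x,y)\ge r}\big(q(x,y)+q(y,x)\big)\,d\mu(y)\le w(r).
\end{equation}
Integrating the second condition over $x\in\Omega$, with $r=0$, gives $\|q\|_1\le\mu(\Omega)$. Starting from $q_1=0$, choose $q_{j+1}\in\mathcal Q$ with $q_{j+1}\ge q_j$ and
\[
\|q_{j+1}\|_1\ge\sup\{\|q'\|_1:q'\in\mathcal Q,\ q'\ge q_j\}-1/j .
\]
The limit $q$ belongs to $\mathcal Q$ by monotone convergence. Every $q'\in\mathcal Q$ with $q'\ge q$ satisfies $\|q'\|_1=\|q\|_1$. Define
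\[
m(x)=\int_Xq(x,y)\,d\mu(y),\qquad h(x)=\int_X\big(q(x,y)+q(y,x)\big)\,d\mu(y),\qquad G=\{m=1/\tau\}.
\]

\smallskip
\noindent{\bf Step 2} \emph{(Admissibility)}. Suppose that $(G,h)$ is not admissible. Then there are $\varepsilon>0$ and a set $Y$ of finite measure such that
\[
U=\big\{(x,y)\in Y\times Y\text{ opposite}:\ m(x)\le\tfrac1\tau-\varepsilon,\ \ h(x)+h(y)\le w(\dist(x,y))-\varepsilon\big\}
\]
has positive measure. Let $q'=q+\frac\varepsilon{2\mu(Y)}1_U$. This function satisfies the first condition in \eqref{eq_Q}. For the second, fix $x$ and $r$. The integral changes only if $(x,y)\in U$ or $(y,x)\in U$ for some $y$ with $\dist(x,y)\ge r$. In that case the new integral is at most
\[
h(x)+\varepsilon\le w(\dist(x,y))\le w(r).
\]
So $q'\in\mathcal Q$ and $\|q'\|_1>\|q\|_1$, a contradiction. We conclude that
\[
\capa_w(\Omega,\tau)\le\mu(G)+\tau\int_Xh\,d\mu\le\tau\|q\|_1+2\tau\|q\|_1 .
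\]

\smallskip
\noindent{\bf Step 3} \emph{(The extremal space)}. Apply Lemma~\ref{lem_spread} with $k(x,y)=\frac12(q(x,y)+q(y,x))$. Then $\omega_x(O_x)=h(x)/2\le\frac12$. Since $h\ge m$ and $\tau m\le1$,
\[
\avg_\Omega(\tau)\ge\int_X\min\{1,\tau h/2\}\,d\mu\ge\frac\tau2\int_Xm\,d\mu=\frac\tau2\|q\|_1\ge\frac16\capa_w(\Omega,\tau).\qedhere
\]
\end{proof}

\subsection{Doubling spaces and polynomial profiles}

\begin{proof}[Proof of Theorem~\ref{th_doub}]
Let $Z=\{\tau F\le1\}$ and $G=\{\MM1_{Z^c}>\frac12\}$. If $x\notin G$ and $y\in O_x$, Lemma~\ref{lem_min} gives $h_{r,Z}(x)+h_{r,Z}(y)\gtrsim1$ for all $r\ge\dist(x,y)$. Hence $G$ and $h=C\int h_{r,Z}\,d\nu(r)$ are admissible for a suitable $C$, and
\[
\capa_w(\Omega,\tau)\lesssim\mu(Z^c)+\tau\int_ZF\,d\mu=\int_X\min\{1,\tau F\}\,d\mu .
\]
Next, the kernel
\[
k(x,y)=\int_0^\infty\frac{1_{\{\dist(x,y)<2r\}}}{\mu(B_{2r}(x))+\mu(B_{2r}(y))}\,d\nu(r)
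\]
satisfies the hypothesis of Lemma~\ref{lem_spread}, and does not depend on $\Omega$ or $\tau$. By doubling, for $E=\Omega$ and $E=\Omega^c$,
\[
\omega_x(E)\gtrsim\int_0^\infty\frac{\mu(E\cap B_{2r}(x))}{\mu(B_{2r}(x))}\,d\nu(r)\ge F(x).
\]
So $\phi_\tau(\omega_x(\Omega))\gtrsim\min\{1,\tau F(x)\}$, which gives the second inequality. The third is Theorem~\ref{th_cap}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_pow}]
The upper bounds follow from Theorem~\ref{th_cap}(i). Let $c=3\cdot5^s$ and $w=w_{A/c}$. Then $\KK(w)\neq\emptyset$ and $\widetilde w\le w_A\le cw$. Hence $\KK(\widetilde w)\subseteq\KK(w_A)$ and $\capa_{w_A}\le c\capa_w$, so Theorem~\ref{th_cap}(ii) gives the first lower bound. If $\Delta_\Omega(\delta)\le B\psi(\tau)$ for all $\delta$, then
\[
\avg_\Omega(\tau)\le\tau\int_0^{1/\tau}\big(\Delta_\Omega(t)+\Delta_\Omega(1-t)\big)\,dt\le2B\tau\int_0^{1/\tau}\psi(1/t)\,dt\le\frac{2B}{1-q}\,\psi(\tau).
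\]
This gives the second one.
\end{proof}

\section{Applications in time-frequency analysis}\label{sec_tf}
In this section the implied constants depend only on $d$ and $s$. We refer to \cite{Gr} for the standard facts on the short-time Fourier transform, and write $|\Lambda|=|\det A|$.

\subsection{Gabor multipliers}

\begin{proof}[Proof of the estimate in Theorem~\ref{th_gabor}]
Let $S_E=\sum_{\lambda\in\Lambda\cap E}\langle\cdot,\pi(\lambda)g\rangle\pi(\lambda)g$. The multiplier $S^{-1}S_\Omega$ is similar to $T=S^{-1/2}S_\Omega S^{-1/2}$, a positive contraction that increases with $\Omega$. The Wexler--Raz relations \cite{Gr,JL} give $\langle S^{-1}g,g\rangle=|\Lambda|$. Hence
\begin{equation}\label{eq_WR}
\tra T=|\Lambda|\,\#(\Lambda\cap\Omega),\qquad b^{-1}\le|\Lambda| .
\end{equation}

\smallskip
\noindent{\bf Step 1} \emph{(Reduction to unions of cubes)}. Tile $\R^{2d}$ by half-open unit cubes. Let $\Omega_-$ be the union of those contained in $\Omega$, and $\Omega_+$ the union of those that meet $\Omega$. The sets $\Omega_+\smallsetminus\Omega_-$ and $\partial\Omega_\pm$ lie within distance $\sqrt{2d}$ of $\partial\Omega$. For every set $E$ and $r\ge1$, a covering argument gives $|E+B_r(0)|\lesssim r^{2d}|E+B_1(0)|$. Therefore
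\[
|\Omega_+\smallsetminus\Omega_-|+\mm(\Omega_\pm)\lesssim\mm(\Omega).
\]
By monotonicity, we may thus assume that $\Omega$ is a finite union of cubes of the tiling.

Conditions \ref{C2} and \ref{C3} hold with $\gamma=D=2d$, and $\nabla(\Omega)\lesssim\mm(\Omega)$. Mollifying $1_\Omega$ and using the classical Poincar\'e inequality, we bound $\pp(\Omega)$ by a multiple of the number of boundary faces, so $\pp(\Omega)\lesssim\mm(\Omega)$. The lattice has a fundamental domain of diameter at most $\sqrt{2d}$. Hence $\big|\tra T-|\Omega|\big|\lesssim\mm(\Omega)$, and each cube contains $O(|\Lambda|^{-1})$ lattice points. By \eqref{eq_count}, it remains to bound $\tra\phi_\tau(T)$.

\smallskip
\noindent{\bf Step 2} \emph{(Eliminating the dual window)}. The operator $Q=S^{1/2}\phi_\tau(T)S^{1/2}$ is dominated by each of $bI$, $\tau S_\Omega$ and $\tau S_{\Omega^c}$. Using \eqref{eq_WR}, we get
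\begin{align*}
\tra\phi_\tau(T)\le\frac1a\tra Q&=\frac1a\int_{\R^{2d}}\langle Q\pi(z)\varphi,\pi(z)\varphi\rangle\,dz\\
&\le\frac ba\int_{\R^{2d}}\min\Big\{1,\ \tau|\Lambda|\sum_{\lambda\in\Lambda\cap O_z}|V_\varphi g(z-\lambda)|^2\Big\}\,dz .
\end{align*}
Consider the even function $W(z)=\max\{|V_\varphi g(\pm z+u)|^2:|u|\le\sqrt{2d}\}$. Since $O_z$ is a union of cubes,
\[
|\Lambda|\sum_{\lambda\in\Lambda\cap O_z}|V_\varphi g(z-\lambda)|^2\lesssim\int_{O_z}W(z-y)\,dy .
\]
From $|V_\varphi g|\le|V_\varphi g|*|V_\varphi\varphi|$ and Young's inequality we obtain $\int W\simeq1$ and $\int(1+|z|)^{2s}W(z)\,dz\lesssim\|g\|_{M_s^2}^2$. So $\kappa(z,y)=W(z-y)/\int W$ is a stochastic kernel with $N(2s)\lesssim\|g\|_{M^2_s}^2$, and
\[
\tra\phi_\tau(T)\lesssim\frac ba\,\LL_\kappa(\Omega,\tau).
\]
We conclude by Proposition~\ref{prop_main}, with $2s$ in place of $s$ and $\gamma=D=2d$. For the localization operator, the same proof applies with $S_E=V_g^*1_EV_g$, $S=I$, and integrals in place of the sums $|\Lambda|\sum_\lambda$.
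\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of the last assertion of Theorem~\ref{th_gabor}]
\noindent{\bf Step 1} \emph{(A truncated Dirac comb)}. Fix $\eta\in C_c^\infty((-\frac12,\frac12)^d)$ with $\|\eta\|_2=1$. For large $R$, let $\eta_R(t)=R^{d/2}\eta(Rt)$ and
\[
f(t)=\sum_{k\in\Z^d}\widehat{\eta_R}(k)\,\eta_R(t-k),\qquad\text{so that}\qquad\widehat f(\xi)=\widehat{\eta_R}(\xi)\sum_{k\in\Z^d}\eta_R(k-\xi)
\]
by Poisson summation. Then $f$ is a Schwartz function, $\|f\|_2=1$, and
\[
\|f\|_{M^2_s}\simeq\|(1+|t|)^sf\|_2+\|(1+|\xi|)^s\widehat f\|_2\lesssim R^s .
\]
Both $f$ and $\widehat f$ are supported in $\Z^d+[-\frac1{2R},\frac1{2R}]^d$. Hence $V_ff$ is supported in $\Z^{2d}+[-\frac1R,\frac1R]^{2d}$.

Let $\Omega=[0,\varrho]^{2d}$ with $1\le\varrho\le R$, and let $\lambda_j$ be the eigenvalues of $V_f^*1_\Omega V_f$. Their sum is $|\Omega|$. Since $|V_ff|\le1$, Schur's test applied to $1_\Omega V_fV_f^*1_\Omega$ gives $\lambda_j\lesssim(\varrho/R)^{2d}$. Computing the trace on the vectors $\pi(z)\varphi$ as above, we find for $t>0$
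\[
\sum_j\min\{t,\lambda_j\}\le\int_{\R^{2d}}\min\Big\{t,\int_\Omega|V_\varphi f(z-y)|^2\,dy\Big\}\,dz\le CtR^{2d}+\frac{|\Omega|}4 .
\]
In the last step we split the integral at $|z|=C'R$, with $C'$ large, and used $\|f\|_{M_s^2}\lesssim R^s$. Take $t=|\Omega|/(4CR^{2d})$. The eigenvalues larger than $t$ then add up to at least $|\Omega|/2$. So there are at least $c_1R^{2d}$ of them, with $c_1>0$ independent of $\varrho$ and $R$.

\smallskip
\noindent{\bf Step 2} \emph{(The window)}. Let $g_\pm=\varphi\pm\frac12R^{-s}f$. Then $\frac12\le\|g_\pm\|_2\le\frac32$, $\|g_\pm\|_{M^2_s}\lesssim1$, and
\[
R^{-s}1_\Omega V_f=1_\Omega V_{g_+}-1_\Omega V_{g_-}.
\]
By Ky Fan's inequality, one of the two operators on the right has at least $c_1R^{2d}/2$ singular values larger than $R^{-s}\sqrt t/2$. Let $g$ be the corresponding window, normalized in $L^2$. Then $V_g^*1_\Omega V_g$ has at least $c_1R^{2d}/2$ eigenvalues larger than $\delta=R^{-2s}t/9$.

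If $\varrho^{2d}\le c_1R^{2d}/4$, the deviation is therefore at least $c_1R^{2d}/4$, while
\[
\mm(\Omega)\simeq\varrho^{2d-1},\qquad\tau\simeq R^{2s}(R/\varrho)^{2d}.
\]
For $\varrho=1$ this gives a deviation $\gtrsim\mm(\Omega)\,\tau^{d/(s+d)}$. For $\varrho$ a small fixed multiple of $R$ it gives a deviation $\gtrsim\mm(\Omega)\,\tau^{1/(2s)}$.

\smallskip
\noindent{\bf Step 3} \emph{(Discretization)}. Keep $g$ and $\Omega$ fixed, and let $\Lambda=n^{-1}\Z^{2d}$ with $n\to\infty$. Since $g$ is a Schwartz function, Janssen's representation gives $|\Lambda|S\to I$ in norm, so $b/a\to1$. By convergence of Riemann sums, $|\Lambda|S_\Omega\to V_g^*1_\Omega V_g$ weakly. Hence, for large $n$, the form $S_\Omega-\delta S$ is positive definite on the span of the eigenvectors found in Step 2. Thus $M_{g,\Lambda,\Omega}$ also has at least $c_1R^{2d}/2$ eigenvalues larger than $\delta$.
\end{proof}

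\end{document}
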